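\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Geometric Verification of Eight Fake Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisov and Rito found equations in $\mathbb P^8$ for eight
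$\mathbb Z/2\times\mathbb Z/4$-covers of two singular Godeaux surfaces, and
checked by computer that they define bicanonically embedded fake quadrics.
We give a proof which needs no smoothness test, no higher cohomology
computation and no computation of a canonical divisor. The only numerical
data it uses are the number of quadrics, the Hilbert polynomial and
$h^0(\mathcal O)$. We also show, without using the equations, that the eight
surfaces are pairwise non-isomorphic. Both proofs rest on the fact that each
of the Godeaux surfaces contains a single curve of canonical degree one.
Rigidity still depends on the original computation.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Smooth minimal complex surfaces of general type with $K^2=8$ and $p_g=q=0$
are known as \emph{fake quadrics}. The classical examples are quotients of the
bidisk. Examples with other universal covers have recently been given by
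Szab\'o \cite{Szabo} and by Borisov and Rito \cite{BR2}.

Following an observation of D\v{z}ambi\'c and Roulleau \cite{DzRo}, Rito
\cite{Rito} found two $\ZZ/2$-Godeaux surfaces with singularities
$2\mathsf A_1+2\mathsf A_3$. He showed that a $\ZZ/2\times\ZZ/4$-cover of one
of them is a fake quadric which is not isogenous to a product. Borisov and Rito
\cite{BR} then took four covers of each Godeaux surface and computed the
relations among their bicanonical sections. Their main theorem
\cite[Theorem~3.1]{BR} says that the eight resulting subschemes of $\PP^8$
are bicanonically embedded fake quadrics. They also prove that these surfaces
are rigid and pairwise non-isomorphic \cite[Theorems~3.3 and~3.4]{BR}.

Their proofs, which are the only ones we know, are computational. For each
model Magma tests smoothness with $500$ Jacobian minors, computes the
cohomology of the structure sheaf, constructs a bicanonical divisor modulo
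$97$ and compares it with a hyperplane section. The last comparison is then
lifted to characteristic zero. To tell the models apart, $28$ polynomial
systems are shown to have no solution.

In this paper we let the covering do most of this work. We prove that a
Godeaux surface $X$ as above contains exactly one curve $\Gamma$ with
$K_X\cdot\Gamma=1$. Together with a count of quadrics, this shows that the
bicanonical map of each cover is an embedding away from a finite set. A
comparison of Hilbert polynomials then proves the main theorem. The same curve
shows that $X$ has no involution, and Sylow's theorem then distinguishes the
covers.

A statement about particular equations must use some information about them.
What we use is listed in Subsection~\ref{subsec:equations}; the numbers are
quoted from \cite{BR} and have not been recomputed. Two limitations should be
noted. First, we use the fact that the equations are, by construction,
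relations among sections on the covers. In \cite{BR} this is used to identify
the quotient with $X$, but not in the proof of Theorem~3.1. Second, we have no
simpler proof of rigidity. We only reduce it from eight computations to six.

Several ingredients are not new. The irregularity is handled by the classical
argument of de Franchis for double covers, extended to characters of order
four. Abelian covers and the unimodularity of the intersection form are
standard tools for such surfaces; Chen and Shin \cite{ChenShin} apply them to
Godeaux surfaces with many nodes. The degree of the fixed curve of an
involution of a Godeaux surface is known from \cite{KeumLee,CCM}. The
characters of $H^0(2K)$ and $H^0(4K)$ are determined in \cite{BR} in order to
produce two quadrics. We use the same count in the opposite direction, to
obtain a surjection.

Section~\ref{sec:godeaux} treats the Godeaux surfaces and their covers, and
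involves no equations. Subsection~\ref{subsec:equations} describes the
projective models. The main theorem is proved in
Subsection~\ref{subsec:verification}, rigidity is discussed in
Subsection~\ref{subsec:rigidity}, and the surfaces are distinguished in
Subsection~\ref{subsec:distinguishing}.

\subsubsection*{Notation}

We work over $\CC$. The group of Weil divisor classes of a normal surface $X$
is $\Cl(X)$. When $K_X$ is Cartier, the \emph{degree} of a Weil divisor $D$ is
the integer $K_X\cdot D$.

For an automorphism $g$ of finite order of a smooth projective surface, put
$L_m(g)=\sum_i(-1)^i\operatorname{tr}\bigl(g\mid H^i(mK)\bigr)$. We need two
cases of the holomorphic Lefschetz formula \cite{AS}. If the fixed points of
$g$ are isolated and $\det dg_p=1$ at each of them, then
\begin{equation}\label{eq:isolated}
 L_m(g)=\sum_{g(p)=p}\frac1{\det(1-dg_p)}.
\end{equation}
If $g$ is an involution with $k$ isolated fixed points and fixed curve $R$,
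possibly empty, then
\begin{equation}\label{eq:involution}
 4L_m(g)=k+(-1)^m(2m-1)\,K\cdot R.
\end{equation}

\section{The Godeaux surfaces and their abelian covers}\label{sec:godeaux}

\subsection{The four coverings}\label{subsec:coverings}

Let $G=\langle a\rangle\times\langle b\rangle$, with $a$ of order $2$ and $b$
of order $4$, and let $E=\{1,a,b^2,ab^2\}$. Throughout, $X$ is a normal
projective surface with the following two properties.
\begin{itemize}
\item $\Sing(X)=2\mathsf A_1+2\mathsf A_3$, and the minimal resolution $X'$ is
a $\ZZ/2$-Godeaux surface. That is, $X'$ is minimal of general type with
$K^2=1$ and $p_g=q=0$, and the torsion subgroup of $\Pic(X')$ has order $2$.
\item $X=S_1/G$ for a smooth surface $S_1$ on which $G$ acts freely over the
smooth locus of $X$. The stabilizers are $\langle a\rangle$ and
$\langle ab^2\rangle$ over the two nodes, and $\langle b\rangle$ and
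$\langle ab\rangle$ over the two $\mathsf A_3$ points.
\end{itemize}
Like \cite{BR}, we start from the two non-isomorphic surfaces of this kind
found in \cite[Section~4]{Rito}. For their covers see \cite[Section~7]{Rito}
and \cite[Subsections~2.1 and~3.1]{BR}.

We have $b_2(X')=9$, and there are eight exceptional curves
$N_1,\dots,N_8$. So $X$ has Picard number $1$ and topological Euler number
$3$, and $K_X$ is ample.

Let $Y\to X$ be the unique connected \'etale double cover, and set
$Z=S_1\times_XY$. The stabilizers generate $G$, so $S_1\to X$ does not factor
through $Y$. Hence $Z$ is a smooth connected surface. The map
$\pi\colon Z\to X$ is \'etale over the smooth locus and Galois with group
\[
 \widehat G=G\times\langle\tau\rangle,
\]
where $\tau$ is the covering involution of $Y$. The elements of $G\tau$ act
freely on $Z$, because they act freely on $Y=Z/G$. We obtain four smooth
surfaces
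\[
 S_g=Z/\langle g\tau\rangle,\qquad g\in E.
\]
On each of them $G$ acts with quotient $X$ and with the same stabilizers as on
$S_1$. For Rito's two surfaces $X$, these are the eight covers of \cite{BR}.

On $S_g$, an involution in $G$ has four fixed points, with tangent eigenvalues
$(-1,-1)$. An element of order four has two, with eigenvalues $(i,-i)$. Thus
\eqref{eq:isolated} gives, on $S_g$,
\begin{equation}\label{eq:trace-one}
 L_m(h)=1\qquad\text{for all $m$ and all }h\in G\setminus\{1\}.
\end{equation}

Let $\eta$ be the character of $\widehat G$ with kernel $G$.

\begin{proposition}\label{prop:invariants}
We have $q(Z)=0$, and $H^0(Z,K_Z)$ is spanned by a form $x$ of character
$\eta$. Each $S_g$ is a fake quadric with ample canonical divisor.
\end{proposition}

\begin{proof}
We have $K_Z^2=16$ and $c_2(Z)=16(3-4)+8+8+4+4=8$, so $\chi(\OO_Z)=2$. A
non-trivial element of $G$ has twice as many fixed points on $Z$ as on $S_1$.
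So, on $Z$, the function $L_0$ equals $2$ on $G$ and $0$ on $G\tau$; that is,
$L_0=1+\eta$. By Hodge symmetry,
\begin{equation}\label{eq:forms}
 H^0(Z,\Omega^2_Z)\cong H^0(Z,\Omega^1_Z)\oplus\eta
\end{equation}
as representations of $\widehat G$.

Suppose that $q(Z)>0$, and let $\alpha$ be a character of least order
occurring in $H^0(\Omega^1_Z)$. Since $q(X)=0$, its order is $2$ or $4$. Let
$\Lambda$ be the space of $1$-forms invariant under $\ker\alpha$. By
minimality, only $\alpha^{\pm1}$ can occur in $\Lambda$, so only $1$ and
$\alpha^2$ can occur in $\Lambda\wedge\Lambda$. These two characters do not
occur in $H^0(\Omega^1_Z)$, again by minimality, and they differ from $\eta$
because they are trivial on $\tau$. By \eqref{eq:forms}, the wedge product of
any two forms in $\Lambda$ is zero.

Now $\Lambda$ is the space of $1$-forms of the abelian variety
\[
 P=\Alb(Z)\Big/\sum_{h\in\ker\alpha}(h_*-1)\Alb(Z).
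\]
Hence the image of $Z$ in $P$ is a curve $B$. The group $\widehat G$ acts on
$P$ by affine maps, and $Z\to B$ is equivariant. So $X$ maps onto the curve
$B/\widehat G$, which is impossible for a surface of Picard number $1$.

Thus $q(Z)=0$, and \eqref{eq:forms} gives the form $x$. As $g\tau$ changes the
sign of $x$, we get $p_g(S_g)=q(S_g)=0$. Finally $K_{S_g}$ is the pullback of
$K_X$, so it is ample and its square is $8$.
\end{proof}

\subsection{The curve of degree one}\label{subsec:curve}

The divisor of $x$ is $\widehat G$-invariant, so it equals $\pi^*\Gamma$ for an
effective Weil divisor $\Gamma$ on $X$. The degree of $\Gamma$ is
$K_Z^2/16=1$. In particular $\Gamma$ is reduced and irreducible.

\begin{proposition}\label{prop:curve}
The curve $\Gamma$ is the only curve of degree $1$ on $X$.
\end{proposition}

\begin{proof}
Let $A\subset\Cl(X)=\Pic(X')/\langle N_1,\dots,N_8\rangle$ be the subgroup of
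classes of degree $0$. Modulo torsion, $\Pic(X')=H^2(X',\ZZ)$ is a unimodular
lattice of rank $9$. Since $K_{X'}^2=1$, the orthogonal complement of $K_{X'}$
is unimodular of rank $8$. In it the $N_i$ span a sublattice of discriminant
$2\cdot2\cdot4\cdot4=64$, hence of index $8$. Taking the torsion into account,
we get $|A|=16$.

Over the smooth locus of $X$, the eigensheaves of $\pi_*\OO_Z$ are line bundles
with trivial pullback to $Z$. They define a homomorphism from the character
group $\widehat G^*$ to $A$. It is injective, because a regular function on
the complement of a finite subset of $Z$ is constant. Comparing orders, we get
\begin{equation}\label{eq:class-group}
 A\cong\widehat G^*,\qquad \pi^*A=0.
\end{equation}
If $D$ is a curve of degree $1$, then $D-K_X\in A$, and so $\pi^*D\in|K_Z|$.
By Proposition~\ref{prop:invariants}, the only member of $|K_Z|$ is
$\pi^*\Gamma$.
\end{proof}

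\subsection{Why the Godeaux surface has no involution}\label{subsec:involution}

This subsection is needed only to distinguish the covers. We use a theorem of
Catanese and Debarre: \emph{the \'etale double cover of a $\ZZ/2$-Godeaux
surface has birational bicanonical map} \cite[Proposition~1.1 and
Theorem~6.1]{CD}; see also \cite[Section~2]{DiasRito}.

\begin{proposition}\label{prop:odd}
The finite group $\Aut(X)$ has odd order.
\end{proposition}

\begin{proof}
Suppose that $\iota$ is an involution of $X$, and let $R$ be the fixed curve of
its lift to $X'$. Since $L_0(\iota)=1$, formula \eqref{eq:involution} gives
$L_2(\iota)=1+K_{X'}\cdot R\geq1$. This number is the trace of an involution on
the two-dimensional space $H^0(X',2K_{X'})$, so it equals $2$. Thus
$K_{X'}\cdot R=1$, and by Proposition~\ref{prop:curve} the involution $\iota$
fixes $\Gamma$ pointwise.

The form $x$ descends to $Y$ and spans $H^0(Y,K_Y)$. Its divisor $\Gamma_Y$ is
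an \'etale double cover of $\Gamma$, so it is reduced, and it is connected
because it is ample. By the uniqueness of $Y$, the involution $\iota$ has two
lifts to $Y$. They induce the two deck transformations of
$\Gamma_Y\to\Gamma$, so one of them, say $j$, fixes $\Gamma_Y$ pointwise. Then
$j^2$ is a deck transformation of $Y\to X$ with fixed points, so $j$ is an
involution.

Near a general point of any component of $\Gamma_Y$ there are coordinates in
which $j(z,w)=(-z,w)$. If $s=f(z,w)(dz\wedge dw)^2$ is an anti-invariant
section of $2K_Y$, then $f$ is odd in $z$. So $s$ vanishes on $\Gamma_Y$, and
$s/x\in H^0(Y,K_Y)$. Hence $s$ is a multiple of $x^2$. But $j^*x=\pm x$, so
$x^2$ is invariant and $s=0$. Therefore $j$ acts trivially on $H^0(Y,2K_Y)$,
and the bicanonical map of $Y$ factors through $Y/\langle j\rangle$. This
contradicts the theorem of Catanese and Debarre.
\end{proof}

\section{The projective models}\label{sec:models}

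\subsection{What is used about the equations}\label{subsec:equations}

Let $S$ be one of the eight covers, let $V=H^0(S,2K_S)$, and let
\[
 I_d=\ker\bigl(\Sym^dV\longrightarrow H^0(S,2dK_S)\bigr)
\]
be the space of relations of degree $d$. In \cite[Subsection~3.1]{BR} the
relations are computed degree by degree by linear algebra. In a suitable basis
of $V$ they have rational coefficients. The \emph{projective model} of $S$ is
the subscheme $M\subset\PP^8$ defined by the relations so obtained. We do not
assume that they generate the whole ideal $\bigoplus I_d$, or that $M$ is
reduced or irreducible.

We use the following three values, recorded in \cite[Subsections~3.2
and~3.4]{BR} for each of the eight models.
\begin{itemize}
\item[(a)] There are two independent quadratic relations: $\dim I_2=2$.
\item[(b)] The Hilbert polynomial of $M$ is $16m^2-8m+1$.
\item[(c)] $h^0(M,\OO_M)=1$.
\end{itemize}
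In (a) only the inequality $\dim I_2\leq2$ matters, and this is a lower bound
for the rank of one evaluation matrix with $45$ columns. The value (c) is
obtained in \cite{BR} by reduction modulo $97$. It serves only to exclude
isolated and embedded points of $M$, and it is automatic if the list of
relations is complete.

\subsection{Verification of the models}\label{subsec:verification}

We use a theorem of Bombieri \cite{Bombieri}, in the form given in
\cite[Theorem~1.2]{CFHR}: \emph{if $W$ is a projective surface with at most
rational double points, $K_W$ is ample and $K_W^2\geq2$, then $4K_W$ is very
ample.}

\begin{theorem}\label{thm:main}
For each of the eight covers $S$, the complete bicanonical system defines an
isomorphism from $S$ onto $M$. Hence all eight models are bicanonically
embedded fake quadrics.
\end{theorem}

\begin{remark}
In particular $G$ acts on $M$ with quotient $X$. As in \cite{BR}, it follows
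from \cite[Section~9]{Rito} that $M$ is not isogenous to a product of curves.
\end{remark}

\begin{proof}
By Proposition~\ref{prop:invariants}, $S$ is a fake quadric with $K_S$ ample.

\medskip
\noindent{\bf Step 1.} \emph{The quotient map $S\to S/E$ factors through the
bicanonical map.}

For $m\geq2$, Kodaira vanishing and Riemann--Roch give
$h^0(mK_S)=1+8\binom m2$. By \eqref{eq:trace-one},
\[
 V\cong\CC\oplus\CC[G],\qquad H^0(S,4K_S)\cong\CC\oplus\CC[G]^{\oplus6}
\]
as representations of $G$. So the eigenspaces of $E\cong(\ZZ/2)^2$ in $V$ have
dimensions $3,2,2,2$, and
\[
 \dim(\Sym^2V)^E=6+3+3+3=15,\qquad \dim H^0(S,4K_S)^E=1+6\cdot2=13.
\]
By (a), the multiplication map $(\Sym^2V)^E\to H^0(S,4K_S)^E$ is surjective.

The surface $W=S/E$ has only nodes, and $S\to W$ is \'etale outside a finite
set. Hence $K_W$ is ample, $K_W^2=2$ and $H^0(S,4K_S)^E=H^0(W,4K_W)$. By
Bombieri's theorem, these sections embed $W$ in $\PP^{12}$. So the morphism
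$S\to W\subset\PP^{12}$ is given by thirteen quadratic forms in the sections of
$V$, with no common zero on $S$. It follows that $V$ defines a morphism
$\varphi\colon S\to\PP^8$, and that $S\to W$ factors through
$S\to\varphi(S)$. Since $K_S$ is ample, $\varphi$ is finite.

\medskip
\noindent{\bf Step 2.} \emph{The map $\varphi$ is an embedding away from a
finite set.}

For each of the seven non-trivial characters $\chi$ of $G$, let $u_\chi$ span
the $\chi$-eigenspace of $V$. Its divisor is the pullback of an effective
divisor $C_\chi$ of degree $2$ on $X$. If $C_\chi$ were reducible or
non-reduced, it would equal $2\Gamma$ by Proposition~\ref{prop:curve}. Then
$u_\chi$ would be a multiple of the $G$-invariant section $x^2$, which it is
not. So the $C_\chi$ are prime divisors. They are distinct because no two of
the $u_\chi$ are proportional. Therefore the set
\[
 F=\{p\in S:\ p\text{ lies over }\Sing(X),
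   \text{ or two of the }u_\chi\text{ vanish at }p\}
\]
is finite.

Let $p\notin F$. The map $S\to W$ is \'etale at $p$, so $d\varphi_p$ is
injective by Step~1. Also by Step~1, the fibre $\varphi^{-1}(\varphi(p))$ lies
in the $E$-orbit of $p$. Let $\sigma\in E\setminus\{1\}$. Three of the
non-trivial characters take the value $1$ at $\sigma$, and four take the value
$-1$. So we can choose $\chi,\chi'$ with $\chi(\sigma)=-\chi'(\sigma)$ such
that neither $u_\chi$ nor $u_{\chi'}$ vanishes at $p$. The function
$u_\chi/u_{\chi'}$ takes opposite non-zero values at $p$ and $\sigma p$. Hence
$\varphi^{-1}(\varphi(p))=\{p\}$. As $\varphi$ is finite, the map
$\OO_{\PP^8}\to\varphi_*\OO_S$ is surjective outside $\varphi(F)$.

\medskip
\noindent{\bf Step 3.} \emph{The map $\varphi$ is an isomorphism onto $M$.}

The equations of $M$ are relations on $S$, so $\varphi$ factors through $M$.
Consider the exact sequence
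\[
 0\longrightarrow\mathcal K\longrightarrow\OO_M\longrightarrow
 \varphi_*\OO_S\longrightarrow\mathcal Q\longrightarrow0.
\]
By Step~2, $\mathcal Q$ has finite length. The Hilbert polynomial of
$\varphi_*\OO_S$ is $\chi(\OO_S(2mK_S))=16m^2-8m+1$, which by (b) is that of
$\OO_M$. So $\mathcal K$ has finite length, equal to the length of
$\mathcal Q$. By (c), the map $H^0(M,\OO_M)\to H^0(S,\OO_S)$ is injective, so
$H^0(\mathcal K)=0$. Hence $\mathcal K=0$, and then $\mathcal Q=0$. A finite
morphism $\varphi\colon S\to M$ with $\OO_M=\varphi_*\OO_S$ is an isomorphism.
\end{proof}

\subsection{Rigidity}\label{subsec:rigidity}

Here, and only here, we need one more computed value, from
\cite[Subsection~3.3]{BR}:
\begin{itemize}
\item[(d)] $h^0(M,T_M(1))\leq6$.
\end{itemize}
It is enough to know (d) for three of the four covers of each $X$. The first
paragraph of the proof is the argument of \cite{BR}.

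\begin{theorem}\label{thm:rigid}
Each of the eight surfaces satisfies $H^1(S,T_S)=0$, and so is rigid.
\end{theorem}

\begin{proof}
We have $\chi(T_S)=2K_S^2-10\chi(\OO_S)=6$ and $h^0(T_S)=0$. Serre duality and
Theorem~\ref{thm:main} give $h^2(T_S)=h^0(T_S(2K_S))=h^0(T_M(1))$. Thus
$h^1(T_S)=h^0(T_M(1))-6$, which vanishes whenever (d) holds.

Let $S_g$ be the fourth cover. The space $H^1(T_{S_g})$ is the sum of the
eigenspaces of $H^1(Z,T_Z)$ whose character $\alpha$ is trivial on $g\tau$.
Since $E$ is not cyclic, such an $\alpha$ is trivial on some
$\sigma\in E\setminus\{1\}$, and hence on $\sigma g\tau$. Its eigenspace is
therefore contained in $H^1(T_{S_{\sigma g}})=0$.
\end{proof}

\subsection{Distinguishing the covers}\label{subsec:distinguishing}

The last result uses none of (a)--(d).

\begin{theorem}\label{thm:distinct}
Let $X$ be as in Subsection~\ref{subsec:coverings}. Each surface $S_g$
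determines $X$ up to isomorphism, and $S_g\cong S_{g'}$ only if $g=g'$. In
particular, no two of the eight covers of Rito's two Godeaux surfaces are
isomorphic.
\end{theorem}

\begin{proof}
Let $N$ be the normalizer of $G$ in the finite group $\Aut(S_g)$. Then $N/G$
acts faithfully on $X$, so it has odd order by Proposition~\ref{prop:odd}. A
proper subgroup of a finite $2$-group is strictly contained in its normalizer.
Hence $G$ is a Sylow $2$-subgroup of $\Aut(S_g)$. Since Sylow subgroups are
conjugate, $S_g$ determines $X=S_g/G$.

Suppose now that $S_g\cong S_{g'}$. By conjugacy again, we may choose an
isomorphism which carries one copy of $G$ onto the other. It induces an
automorphism $f$ of $X$, which has odd order. Under \eqref{eq:class-group},
the eigensheaves of $S_g\to X$ form the subgroup
\[
 A_g=\{\alpha\in\widehat G^*:\alpha(g\tau)=1\}\subset\Cl(X),
\]
and $f^*A_{g'}=A_g$.

The symmetry group of the diagram $2\mathsf A_1+2\mathsf A_3$ is a $2$-group,
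so the lift of $f$ to $X'$ preserves every $N_i$. These curves and $K_{X'}$
span $\Pic(X')\otimes\mathbb Q$. So $f^*-1$ maps $\Pic(X')$ into its torsion
subgroup $\ZZ/2$, on which $f^*$ is the identity. Thus $(f^*)^2=1$, and
$f^*=1$ because the order of $f$ is odd. Therefore $A_g=A_{g'}$, which means
that $g=g'$.
\end{proof}

\end{document}
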